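\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ct}{\widetilde C}

\begin{document}

\title{The cutoff profile for riffle shuffles with random cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the window and the shape of the total variation cutoff for riffle
shuffles whose pile sizes are drawn afresh, at each step, from a general
distribution. When a deck of $n$ cards is cut at a uniformly chosen place,
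the window has order $\sqrt{\log n}$ and the shape is normal.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns riffle shuffles performed by a dealer who need not
cut near the middle of the deck. A deck of $n$ cards is split into a top
pile of $j$ cards and a bottom pile of $n-j$ cards. The two piles are then
merged, all $\binom nj$ interleavings being equally likely. In the
Gilbert--Shannon--Reeds model, $j$ is binomial with parameters $n$ and
$1/2$. Here $j$ may have any distribution, and it is chosen independently
at each step. The basic example is the \emph{uniform cut}, for which $j$
is uniform on $\{0,\dots,n\}$. We write $d_n(K)$ for the total variation
distance between the law of the deck after $K$ shuffles and the uniform
distribution.

For the Gilbert--Shannon--Reeds model, Aldous \cite{A} showed that mixing
takes about $\frac32\log_2n$ steps. Bayer and Diaconis \cite{BD} found an
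exact formula for the law of the deck and used it to compute the limit of
$d_n$ in a window of bounded size. Their formula rests on the symmetry of
the binomial cut. For biased binomial cuts, Lalley \cite{L} conjectured
the mixing time and Sellke \cite{S} proved the conjecture. General cuts
were first treated by Sellke, Shi and Wang. To state their result for the
uniform cut, let $\psi_u(z)=-\log(u^z+(1-u)^z)$ and let $\eta$ be uniform
on $[0,1]$. Define $\theta$ and $C$ by
\[
 E\psi_\eta(\theta)=4-\pi,\qquad C=\frac{3+\theta}{2(4-\pi)}.
\]

\begin{theorem}[Sellke, Shi and Wang \cite{SSW}]\label{th-SSW}
For the uniform cut and any $\epsilon\in(0,1)$,
\[
 d_n(\lfloor(1-\epsilon)C\log n\rfloor)\to1,\qquad
 d_n(\lfloor(1+\epsilon)C\log n\rfloor)\to0.
\]
\end{theorem}

This locates the transition but gives neither its width nor its shape.
Francis and Nestoridi \cite{FN} recently found both for the separation
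distance, which is governed by an explicit strong stationary time. That
transition takes place later, at time $\frac4{4-\pi}\log n$. To our
knowledge, the total variation window and profile have remained open for
the uniform cut and for the other random cuts of \cite{SSW}, apart from
the mixtures of symmetric shuffles discussed below. Our purpose is to
determine them. The simplest case reads as follows, with $\Phi$ the
standard normal distribution function.

\begin{theorem}\label{th-intro}
Set $\kappa=1/(2E\psi_\eta'(\theta))$ and
\[
 \sigma^2=\frac{\kappa\Var\psi_\eta(\theta)
 +4(C-\kappa)\Var\psi_\eta(2)}{(4-\pi)^2}.
\]
For the uniform cut and any $c\in\mathbb R$,
\[
 \lim_{n\to\infty}
 d_n\big(\lfloor C\log n+c\,\sigma\sqrt{\log n}\rfloor\big)=1-\Phi(c).
\]
\end{theorem}

Numerically, $\theta\approx3.20$, $C\approx3.61$, $\kappa\approx1.46$ and
$\sigma\approx1.0$. The variance has two terms because the first
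$\kappa\log n$ cuts and the remaining ones play different roles. The early
cuts decide which parts of the deck are poorly mixed. The later cuts
decide how much order survives in those parts.

The idea behind the proof is due to Chen and Saloff-Coste \cite{CS}, who
studied symmetric multinomial cuts into a random number of piles. They
condition on the random choices and observe that the conditional
transition is much sharper than the fluctuation of its location. They
then find one test that detects all the conditional laws which are not yet
mixed. The distance $d_n(K)$ is thereby reduced to a tail probability,
and the central limit theorem applies. In their model the conditional law
depends on a single integer and is given by the formula of \cite{BD}. In
ours it depends on the whole ordered sequence of cuts. Most of the work
goes into finding a substitute for that formula: we attach to any
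sequence of cuts a number $V$ which decides, up to a few extra shuffles,
whether the deck is mixed (Propositions \ref{P:test} and \ref{P:upper}).

Several other ingredients are borrowed. The description of the deck by
tied strings, the exponent $\theta$ and the use of descents in selected
places come from \cite{L}. Bounding the distance through the ties common
to two independent decks is the method of \cite{S}, which is related to
an argument of Miller and Peres \cite{MP}. Taking a union of tests over
all sequences of cuts is a device of \cite{SSW}. The step that gives the
precision needed here is Lemma \ref{L:thin}. It shows that even a very
poor second moment bound turns into mixing after $O(\log\log n)$ further
shuffles. Since large constants then do no harm, the cards can be replaced
by a Poisson process.

Theorem \ref{th-intro} is extended in three ways. We allow any fixed
number of piles and any laws for their sizes that have a nondegenerate
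limit, and we find two regimes with different normal profiles. On the
boundary between these regimes, the profile is the law of the maximum of
a Gaussian process. Finally, when the pile sizes are not random, as for
exact bisections, we show that the window is $O(\log\log n)$. We do not
identify the profile in this last case. None of the proofs uses Theorem
\ref{th-SSW}.

As in \cite{CS}, the window cannot be read from the spectral gap. By
\cite{BHR}, the second largest eigenvalue of these shuffles is the
probability that two given positions receive their cards from the same
pile. For the uniform cut it equals $2/3$ for every $n\ge2$, whereas the
window grows like $\sqrt{\log n}$.

\section{Cutoffs and their profiles}\label{sec-cut}

Let $U_n$ be the uniform measure on the symmetric group $S_n$, and let
$Q_n^K$ be the law of the deck after $K$ shuffles. Then
\[
 d_n(K)=\|Q_n^K-U_n\|_{\TV}=\max_{B\subset S_n}\{Q_n^K(B)-U_n(B)\}.
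\]
This quantity does not depend on the initial order and is non-increasing
in $K$. We follow the terminology of \cite{CS}.

\begin{definition}
Let $b_n=o(t_n)$ be positive. The family has a $(t_n,b_n)$ \emph{cutoff}
if
\[
 \lim_{c\to\infty}\limsup_{n\to\infty}d_n(\lceil t_n+cb_n\rceil)=0,\qquad
 \lim_{c\to\infty}\liminf_{n\to\infty}d_n(\lfloor t_n-cb_n\rfloor)=1.
\]
The cutoff is \emph{optimal} if, for each $c>0$, the sequence
$d_n(\lceil t_n+cb_n\rceil)$ has a positive lower limit and the sequence
$d_n(\lfloor t_n-cb_n\rfloor)$ has an upper limit less than $1$.
\end{definition}

\begin{definition}
Let $Y$ be a real random variable and let $b_n\to\infty$ with
$b_n=o(t_n)$. The family has \emph{profile} $Y$ at $(t_n,b_n)$ if
$d_n(K_n)\to P(Y>c)$ whenever $(K_n-t_n)/b_n\to c$ and $P(Y=c)=0$.
\end{definition}

A family with a profile at $(t_n,b_n)$ has a $(t_n,b_n)$ cutoff. This
cutoff is optimal if $Y$ is normal with positive variance.

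\section{Profiles for riffle shuffles with random cuts}\label{sec-main}

Fix $k\ge2$ and write $L=\log n$. Let $\Delta$ be the simplex of
probability vectors $p=(p(1),\dots,p(k))$, and let $\Delta_n$ consist of
those $p$ for which $np$ has integer entries. A shuffle with \emph{cut}
$p\in\Delta_n$ divides the deck into consecutive piles of sizes
$np(1),\dots,np(k)$ and interleaves them uniformly at random. Empty piles
are allowed. The successive cuts $p_1,p_2,\dots$ are independent with law
$\mu_n$ on $\Delta_n$. Our standing assumption is
\begin{equation}\label{hyp}
 \mu_n\to\mu\text{ weakly, and $\mu$ is not carried by the vertices of
 $\Delta$.}
\end{equation}

For $p\in\Delta$ and $z\ge1$, set
\[
 \psi_p(z)=-\log\sum_ap(a)^z,\qquad \alpha_p=-\log\max_ap(a).
\]
One checks directly that
\begin{equation}\label{eq-psi}
 \psi_p(3)\le2\psi_p(2)\le\psi_p(4),\qquad
 \psi_p'(z)\ge\alpha_p\ge\psi_p(z)/z.
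\end{equation}
The second inequality is strict unless $p$ is a vertex. Hence there is a
unique $\theta\in[3,4)$ with
$\int\psi_p(\theta)\,d\mu=2\int\psi_p(2)\,d\mu$. Call this common value
$\lambda$, and define
\[
 \alpha=\int\alpha_p\,d\mu,\quad
 \frac1{2\kappa}=\int\psi_p'(\theta)\,d\mu,\quad
 C=\frac{3+\theta}{2\lambda},\quad \Ct=\frac1\alpha,\quad
 T=\max\{C,\Ct\}.
\]
By (\ref{eq-psi}), $\kappa\le\theta/(2\lambda)<C$. It is proved in
\cite{SSW} that there is a cutoff at time $TL$. The constants built in the
same way from $\mu_n$ carry a subscript $n$. They converge to those of
$\mu$.

We begin with cuts that are not random.

\begin{theorem}\label{th-fixed}
Assume {\rm(\ref{hyp})} and suppose that each $\mu_n$ is a point mass.
There is a constant $A$ such that
\[
 d_n(\lfloor T_nL-A\log L\rfloor)\to1,\qquad
 d_n(\lceil T_nL+A\log L\rceil)\to0.
\]
In particular, the family has a $(T_n\log n,\log\log n)$ cutoff.
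\end{theorem}

\begin{remark}\label{R:rate}
The functions $\alpha_p$ and $\psi_p(z)$, $2\le z\le4$, are uniformly
Lipschitz in $p$, and $\int\psi'_p(z)\,d\mu\ge\alpha>0$. It follows that
$C_n-C$ and $\Ct_n-\Ct$ are $O(W_n)$, where $W_n$ is the Wasserstein
distance from $\mu_n$ to $\mu$. In all the examples below
$W_n=O(n^{-1/2})$, so $T_n$ may be replaced by $T$.
\end{remark}

\begin{example}
Cut the deck into piles of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$
cards. Then $\theta=3$ and $\lambda=2\log2$, and the mixing time is
$\frac32\log_2n+O(\log\log n)$. The error term given by \cite{SSW} is
$o(\log n)$.
\end{example}

We turn to general cuts. In the next two statements, variances and
covariances are taken with $p$ distributed according to $\mu$.

\begin{theorem}\label{th-normal}
Assume {\rm(\ref{hyp})} and $C\ne\Ct$. Set
\[
 \sigma^2=\begin{cases}
 \lambda^{-2}\big\{\kappa\Var\psi_p(\theta)
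 +4(C-\kappa)\Var\psi_p(2)\big\}&\text{if }C>\Ct,\\[2pt]
 \Ct^{\,3}\Var\alpha_p&\text{if }C<\Ct.\end{cases}
\]
At $(T_n\log n,\sqrt{\log n})$ the family has a centered normal profile
with variance $\sigma^2$. If $\sigma>0$, this cutoff is optimal.
\end{theorem}

\begin{example}\label{E:unif}
For the uniform cut, $\lambda=4-\pi$ and $\alpha=1-\log2$. Since
$\theta\ge3$,
\[
 C\ge\frac3{4-\pi}>3.4>\frac1{1-\log2}=\Ct.
\]
Thus Theorem \ref{th-intro} follows from Theorem \ref{th-normal} and
Remark \ref{R:rate}.
\end{example}

\begin{example}
Let $X$ be a random integer in $\{1,\dots,k\}$, not identically $1$, and
cut the deck into $X$ piles of symmetric multinomial sizes. This is the
model of \cite{CS} with $X$ bounded. Here $\theta=3$,
$C=3/(2E\log X)$ and $\sigma^2=3\Var(\log X)/(2(E\log X)^3)$, in
agreement with the window found there.
\end{example}

The case $C=\Ct$ needs more notation. For $s\in[0,1]$, put
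\[
 t_0(s)=s\Ct,\qquad t_1(s)=s\Ct+(1-s)\kappa,\qquad
 t_2(s)=s\Ct+(1-s)C.
\]
For a path $f=(f_0,f_1,f_2):[0,\infty)\to\mathbb R^3$, and with
$t_i=t_i(s)$, put
\[
 \Theta_s(f)=-\Ct f_0(t_0)
 -\lambda^{-1}\big\{f_1(t_1)-f_1(t_0)+f_2(t_2)-f_2(t_1)\big\}.
\]
Let $\mathbf B$ be a centered Brownian motion in $\mathbb R^3$ whose
covariance matrix at time $1$ is that of
$(\alpha_p,\psi_p(\theta),2\psi_p(2))$. Set $Y_s=\Theta_s(\mathbf B)$.

\begin{theorem}\label{th-crit}
Assume {\rm(\ref{hyp})} and suppose that
$(C_n-\Ct_n)\sqrt L\to\gamma\in[-\infty,\infty]$. At
$(T_n\log n,\sqrt{\log n})$ the family has the profile
\[
 Y=\begin{cases}Y_0&\text{if }\gamma=+\infty,\\
 Y_1&\text{if }\gamma=-\infty,\\
 \max\limits_{0\le s\le1}\{Y_s-s\gamma^+-(1-s)\gamma^-\}
 &\text{if $\gamma$ is finite},\end{cases}
\]
where $\gamma^\pm=\max\{\pm\gamma,0\}$.
\end{theorem}

\begin{example}
Take two piles and let the size of the top pile be uniform on
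$\{0,\dots,\lfloor\delta n\rfloor\}$. For $\delta=1/2$ the constants are
those of Example \ref{E:unif}, so $C>\Ct$. As $\delta\to0$, we have
$\Ct\sim2/\delta$ and $C<7/(2\lambda)\sim7/(4\delta)$, so $C<\Ct$. By
continuity, $C=\Ct$ for some intermediate $\delta$. For that value
$\gamma=0$, and the profile is $\max_sY_s$.
\end{example}

Theorems \ref{th-normal} and \ref{th-crit} are consequences of one
estimate. For real $u\ge0$, let
\[
 F(u)=(F_0,F_1,F_2)(u)=\sum_{1\le t\le u}
 \big(\alpha_{p_t}-\alpha_n,\ \psi_{p_t}(\theta_n)-\lambda_n,\
 2\psi_{p_t}(2)-\lambda_n\big).
\]
With $t_i$ and $\Theta_s$ now built from the constants of $\mu_n$, define
\begin{equation}\label{eq-tau}
 \tau_n(s)=t_2(s)L+\Theta_s\big(F(L\,\cdot)\big),\qquad
 \tau_n=\sup_{0\le s\le1}\tau_n(s).
\end{equation}
Informally, $\tau_n(s)$ is the time needed, given the cuts, to mix the
slowest group of $n^{1-s}$ consecutive cards.

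\begin{theorem}\label{th-tau}
Assume {\rm(\ref{hyp})}. Uniformly in $K\ge0$, as $n\to\infty$,
\[
 P(\tau_n>K+L^{0.47})-o(1)\le d_n(K)\le P(\tau_n>K-L^{0.47})+o(1).
\]
\end{theorem}

The exponent $0.47$ has not been optimized.

\section{An application: Shuffling in continuous time}

Suppose that the shuffles are performed at the jump times of a Poisson
process of rate one. At time $t$ the deck has law
\[
 H_{n,t}=e^{-t}\sum_{K\ge0}\frac{t^K}{K!}\,Q_n^K.
\]
The fluctuations of the clock are of the same order as those of $\tau_n$,
and the two add up.

\begin{theorem}\label{th-cont}
Keep the hypotheses of Theorem {\rm\ref{th-crit}} and let $Y$ be as
defined there. Let $Z$ be a standard normal variable independent of $Y$.
For every $c\in\mathbb R$,
\[
 \lim_{n\to\infty}\|H_{n,T_nL+c\sqrt L}-U_n\|_{\TV}
 =P(Y+\sqrt T\,Z>c).
\]
\end{theorem}

\begin{example}
If $C\ne\Ct$, the profile is normal with variance $\sigma^2+T$. For exact
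bisections $\sigma=0$. The window is then $O(\log\log n)$ in discrete
time and of exact order $\sqrt{\log n}$ in continuous time.
\end{example}

\section{Technical tools}\label{sec-tools}

In this section the cuts are deterministic. Fix a sequence
$\omega=(p_1,\dots,p_K)$ in $\Delta_n$, and let $Q_\omega$ be the law of
the permutation $\varpi$ that sends the initial position of each card to
its final position. We call $\omega$ \emph{short} if
$1\le K\le L^{3/2}$. We take $n$ large in terms of $k$. There are then at
most $e^{L^3}$ short sequences. Unless stated otherwise, implied
constants depend only on $k$.

Let $\xi^1,\dots,\xi^K$ be independent, with $\xi^t$ uniform among the
sequences of length $n$ in which each letter $a\in\{1,\dots,k\}$ occurs
$np_t(a)$ times. Give \emph{row} $j$ the string
$(\xi^1_j,\dots,\xi^K_j)$. List the $n$ strings in lexicographic order as
$w_1\le\dots\le w_n$, and let
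\[
 G=\{i<n:\ w_i=w_{i+1}\}
\]
be the set of \emph{ties}. Joining $i$ to $i+1$ for each $i\in G$ splits
$\{1,\dots,n\}$ into intervals, which we call \emph{clumps}. Let $G!$ be
the product of the factorials of their sizes.

\begin{lemma}[Lalley \cite{L}; see also \cite{SSW}]\label{L:ties}
Given $G$, choose $\varpi$ uniformly among the $n!/G!$ permutations that
increase on every clump. Then $\varpi$ has law $Q_\omega$.
\end{lemma}

\begin{proof}
Perform the shuffles, and let $\xi^t_j$ be the pile occupied at step $t$
by the card that finishes in position $j$. Given the later shuffles,
$\xi^t$ is a fixed rearrangement of the $t$-th interleaving. So the
$\xi^t$ have the joint law described above. Two cards keep their relative
order while they share a pile. When they first part, the one that started
higher goes to the pile with the smaller label. Thus the card starting at
$i$ has string $w_i$, and $\varpi$ increases on clumps. Finally, the rows
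are exchangeable, so all assignments of $w_1,\dots,w_n$ to the rows are
equally likely.
\end{proof}

For a word $y=(y_1,\dots,y_j)$ of length $|y|=j\le K$, set
\[
 N(y)=n\prod_{t\le j}p_t(y_t),\qquad
 R(y)=\sum_{w\succeq y,\,|w|=K}N(w)^2
 =N(y)^2\prod_{j<t\le K}e^{-\psi_{p_t}(2)}.
\]
Here $w\succeq y$ means that $y$ is a prefix of $w$. Words with $N(y)=0$
are discarded. Divide $[0,n)$ into half-open intervals $J_w$, $|w|=K$, of
lengths $N(w)$, placed in lexicographic order. The union $J_y$ of the
$J_w$ with $w\succeq y$ is an interval of length $N(y)$.

In the \emph{Poisson model} we take a Poisson process
$\Gamma_1<\Gamma_2<\cdots$ of rate one on $[0,\infty)$. A point lying in
$J_w$ gets the string $w$, and $G$ is the set of $i<n$ for which
$\Gamma_i$ and $\Gamma_{i+1}$ lie in the same $J_w$.

\begin{lemma}\label{L:poisson}
Let $\omega$ be short. The sorted list $(w_1,\dots,w_n)$ has the law of
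the list of strings in the Poisson model conditioned on an event of
probability at least $e^{-L^3}$.
\end{lemma}

\begin{proof}
Condition first on having exactly $n$ points in $[0,n)$, an event of
probability at least $1/(3n)$. Read in random order, the strings then
have independent letters, those in place $t$ having law $p_t$. Condition
next on the letters in place $t$ having counts $np_t$, for every $t$.
This gives the law of $\xi^1,\dots,\xi^K$. The vector $np_t$ is a mode of
the multinomial distribution, so the second event has conditional
probability at least $(n+1)^{-kK}$.
\end{proof}

We now define the quantity that replaces the formula of Bayer and
Diaconis. For $1\le D\le n$, a word $x$ with $N(x)\le D$, and
$|x|\le j\le K$, let
\[
 v(x,j,D)=\frac1{\sqrt D}
 \sum_{\substack{y\succeq x,\ |y|=j\\ N(y)\le\sqrt D}}R(y)^2.
\]
Put $N_*=\max_{|w|=K}N(w)$ and
\[
 V(\omega)=\max\Big\{1,\ N_*,\ \sup_{x,j,D}v(x,j,D)\Big\}.
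\]
To interpret $v$, consider the cards whose string starts with $x$. Among
them, those with prefix $y$ can be located to within about $\sqrt D$
places, and they carry about $R(y)$ ties. Thus $v$ is the square of a
signal to noise ratio.

\begin{proposition}\label{P:test}
There are sets $B_n\subset S_n$ such that $U_n(B_n)\to0$ and
$Q_\omega(B_n)\to1$, uniformly over all short $\omega$ with
$V(\omega)>L^{40}$.
\end{proposition}

\begin{proposition}\label{P:upper}
Fix $\epsilon\in(0,1)$. Let $\omega$ be short, and let $\omega'$ be a
finite sequence of cuts of which at least
$150\,\epsilon^{-2}\log(LV(\omega))$ satisfy $\max_ap(a)\le1-\epsilon$.
Write $\omega\omega'$ for the concatenation. Then
$\|Q_{\omega\omega'}-U_n\|_{\TV}\to0$, uniformly in $\omega$ and
$\omega'$.
\end{proposition}

The proofs take up the rest of this section. For
$H\subset\{1,\dots,n\}$, let $\des_H(\varpi)$ be the number of $i$ with
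$i,i+1\in H$ and $\varpi(i)>\varpi(i+1)$. Let $e(H)$ be the number of
$i\in G$ with $i,i+1\in H$.

\begin{lemma}\label{L:des}
Fix $G$ and choose $\varpi$ as in Lemma {\rm\ref{L:ties}}. If $H$ is a
nonempty set made of $q$ maximal intervals, then
\[
 E\des_H\le\frac{|H|}2-\frac{e(H)}6+2q.
\]
Moreover, $\des_H$ exceeds its mean by $r>0$ or more with probability at
most $e^{-r^2/(2|H|)}$, and the same bound holds for the lower tail.
\end{lemma}

\begin{proof}
Generate $\varpi$ by taking $n$ independent uniform variables, sorting
them within each clump, and recording their ranks. Descents occur only at
junctions between clumps. Between clumps of sizes $a$ and $b$, a descent
has probability
\[
 1-\binom{a+b}a^{-1}\le\frac{a+b+1}6.
\]
This inequality is trivial for $a+b\ge5$ and is checked directly for
$a+b=2,3,4$. An interval $I$ is divided by the clumps into $|I|-e(I)$
pieces. Bound the first and last junctions in $I$ by $1$, and the others
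as above. This gives
\[
 E\des_I\le2+\frac{2|I|+(|I|-e(I))}6,
\]
and summing over the intervals of $H$ proves the first claim. At most
$|H|$ clumps meet $H$. Their variables are independent, and changing
those of one clump changes $\des_H$ by at most $2$. The bounded
differences inequality \cite{M} proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:test}]
Call an event \emph{negligible} if its probability in the Poisson model
is at most $e^{-L^4/10}$. By Lemma \ref{L:poisson}, such an event has
probability $o(1)$ for the true list of strings.

Let $B^0$ be the set of permutations that increase on some interval of
$\lceil L\rceil$ positions. Then $U_n(B^0)\le n/\lceil L\rceil!\to0$.
Suppose that $N_*\ge L^4$. Outside a negligible event some string occurs
at least $L^4/2$ times, so $Q_\omega(B^0)=1-o(1)$.

Suppose now that $N_*<L^4$ and $V(\omega)>L^{40}$. For each such $\omega$,
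fix a triple with $v(x,j,D)>L^{40}$. List the words in the sum defining
$v$ as $y^1,y^2,\dots$, in decreasing order of $R$. There are at most
$k^K$ of them, so
\[
 \sum_iR(y^i)^2\le(1+K\log k)\max_i\,iR(y^i)^2.
\]
Hence some $b$ satisfies $bR(y^b)^2\ge L^{38}\sqrt D$. With
$\Lambda=(b\sqrt D)^{1/2}\ge1$, this yields
\begin{equation}\label{eq-signal}
 \sum_{i\le b}R(y^i)\ge L^{19}\Lambda.
\end{equation}

Let $o_i\in[0,D]$ be the distance between the left ends of $J_x$ and
$J_{y^i}$. For $u\in\{0,\dots,n\}$, define
\[
 H(\omega,u)=\{1,\dots,n\}\cap\bigcup_{i\le b}
 \big[u+o_i-2L^4\sqrt D,\ u+o_i+2L^4\sqrt D\big].
\]
This set has at most $5L^4\Lambda^2$ elements. Its number $q$ of maximal
intervals is at most $b$ and at most $1+\sqrt D$, so $q\le2\Lambda$. Let
\[
 B(\omega,u)=\big\{\varpi:\ \des_{H(\omega,u)}(\varpi)
 \le\tfrac12|H(\omega,u)|-L^{10}\Lambda\big\},
\]
and let $B_n$ be the union of $B^0$ and of all the sets $B(\omega,u)$.

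Under $U_n$, the mean of $\des_H$ is $(|H|-q)/2$. Lemma \ref{L:des} with
$G=\emptyset$ therefore gives $U_n(B(\omega,u))\le e^{-L^{16}/40}$. There
are at most $(n+1)e^{L^3}$ pairs $(\omega,u)$, so $U_n(B_n)\to0$.

It remains to bound $Q_\omega(B_n)$ from below. In the Poisson model, let
$u$ be the number of points to the left of $J_x$. The number of points
between the left end of $J_x$ and either end of $J_{y^i}$ is Poisson with
mean at most $D$. By Bernstein's inequality, it differs from its mean by
more than $L^4\sqrt D$ with probability at most $2e^{-L^4/3}$. Recall
that $N(y^i)\le\sqrt D$ and $b\le k^K$. Outside a negligible event, the
rank of every point of $J_{y^1}\cup\dots\cup J_{y^b}$ thus lies within
$2L^4\sqrt D$ of the corresponding $u+o_i$.

A Poisson variable of mean $\nu\le L^4$ is at least $2$ with probability
at least $\frac14\min\{\nu,1\}^2\ge\nu^2/(4L^8)$. Count the strings $w$
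that extend one of $y^1,\dots,y^b$ and occur at least twice. This count
is a sum of independent indicators. By (\ref{eq-signal}), its mean is at
least $L^{11}\Lambda/4$. Outside a negligible event it is therefore at
least $L^{11}\Lambda/8$.

We conclude that, with probability $1-o(1)$, the true list of strings
satisfies $e(H)\ge L^{11}\Lambda/8$ for some $H=H(\omega,u)$. Condition
on such a list. By Lemma \ref{L:des}, the mean of $\des_H$ is at most
$|H|/2-2L^{10}\Lambda$, and $\varpi\in B(\omega,u)$ with probability at
least $1-e^{-L^{16}/10}$.
\end{proof}

The upper bound starts from a crude estimate on the ties shared by two
independent decks.

\begin{lemma}\label{L:exp}
Let $\omega$ be short and put $V=V(\omega)$. If $G'$ is an independent
copy of $G$, then
\[
 E\big[(1+\zeta)^{|G\cap G'|}\big]\le2e^{2L^3},\qquad
 \text{where }\zeta=\frac1{2L^6V^4}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:poisson}, it suffices to prove the bound $2$ in the
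Poisson model. Let $h$ be equal to $N(w)$ on each $J_w$ and to $0$ on
$[n,\infty)$. Then $\int_{J_y}h=R(y)$. With $\Gamma_0=0$, define
\[
 g_d(u)=Eh(u+\Gamma_d),\qquad
 \beta=\sup_{u\ge0}\sum_{0\le d<n}g_d(u)^2.
\]
We have $P(i\in G\mid\Gamma_1,\dots,\Gamma_i)\le h(\Gamma_i)$. Thus
$P(i\in G)\le g_i(0)$ and, for $i'<i$,
\[
 P(i\in G\mid\Gamma_1,\dots,\Gamma_{i'+1})\le
 g_{i-i'-1}(\Gamma_{i'+1}).
\]
Apply this to both copies and use the Cauchy--Schwarz inequality. Summing
successively over $i_r,\dots,i_1$, as in Khas'minskii's lemma \cite{K},
we get
\[
 E\binom{|G\cap G'|}r
 =\sum_{i_1<\dots<i_r}P(i_1,\dots,i_r\in G\cap G')\le\beta^r.
\]
The lemma will follow once we show that $\beta\le L^6V^4$.

The term $d=0$ is at most $V^2$. Fix $u$, let $D<n$ be a power of $4$,
and consider $D\le d<4D$. The density of $\Gamma_d$ at $r$ is
\[
 O\big(d^{-1/2}e^{-|r-d|/(2\sqrt d)}\big).
\]
This follows by tilting $\Gamma_d$ exponentially with parameter
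$\pm1/(2\sqrt d)$, because the tilted density is $O(d^{-1/2})$. For
$i\ge0$, let $I_i=[u+i\sqrt D,u+(i+1)\sqrt D)$ and $h_i=\int_{I_i}h$. By
the density bound and the Cauchy--Schwarz inequality,
\[
 g_d(u)^2=O\Big(D^{-1}\sum_ih_i^2\,e^{-|i-d/\sqrt D|/4}\Big).
\]
Summing over $d$ gives
\begin{equation}\label{eq-scale}
 \sum_{D\le d<4D}g_d(u)^2
 =O\Big(D^{-1/2}\sum_ih_i^2\,e^{-(i-4\sqrt D)^+/4}\Big)
 =O\Big(D^{-1/2}\sup_{\mathcal I}\sum_{i\in\mathcal I}h_i^2\Big),
\end{equation}
where $\mathcal I$ ranges over the sets of $\sqrt D$ consecutive indices.

For an interval $I$, let $\mathcal W(I)$ be the set of words $y$ such
that $J_y\subset I$ and no shorter prefix of $y$ has this property. If
such a $y$ is not the empty word, the interval of its parent has an
endpoint of $I$ in its interior. There are at most two such parents of
each length, so $|\mathcal W(I)|\le2kK$. The intervals $J_y$,
$y\in\mathcal W(I)$, cover $I\cap[0,n)$ except for parts of at most two
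intervals $J_w$. Consequently,
\[
 h_i^2\le4kK\sum_{y\in\mathcal W(I_i)}R(y)^2+8V^4.
\]
The sets $\mathcal W(I_i)$ are disjoint, and their elements satisfy
$N(y)\le\sqrt D$. The interval $I=\bigcup_{i\in\mathcal I}I_i$ has length
$D$. For $i\in\mathcal I$, each $y\in\mathcal W(I_i)$ extends some
$x\in\mathcal W(I)$, and $N(x)\le D$. Grouping the words $y$ according to
$x$ and $|y|$, we obtain
\[
 D^{-1/2}\sum_{i\in\mathcal I}h_i^2\le8k^2K^2(K+1)V+8V^4.
\]
There are at most $L$ values of $D$, and $K\le L^{3/2}$. By
(\ref{eq-scale}), $\beta=O(L^{11/2}V^4)$.
\end{proof}

The next lemma shows that further shuffles break ties at a geometric
rate, and that they do so jointly.

\begin{lemma}\label{L:thin}
Let $n\ge20/\epsilon$, and suppose that at least $r$ cuts of $\omega'$
satisfy $\max_ap(a)\le1-\epsilon$. Let $G^+\subset G$ be the set of ties
obtained when the strings of $\omega$ are extended to strings of
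$\omega\omega'$. If every clump of $G$ has size at most $M$, then, for
every $J\subset G$,
\[
 P(J\subset G^+\mid\xi^1,\dots,\xi^K)
 \le\big(M^2e^{-\epsilon^2r/10}\big)^{|J|}.
\]
\end{lemma}

\begin{proof}
Suppose that $J\subset G^+$. If a clump of size $m$ contains $l$ ties of
$J$, its $m$ rows carry at most $m-l$ distinct extended strings. So there
is a forest on these rows with $l$ edges, each of which joins two rows
with equal extended strings. Taking all clumps together, there are at
most $M^{2|J|}$ possible forests, each with $|J|$ edges.

Fix one of them and one of the $r$ cuts in the statement. Root the
nontrivial trees. Reveal the letters given by this cut to their vertices
tree by tree, parents before children. During the first
$\lfloor\epsilon n/2\rfloor$ revelations, a child receives the letter of
its parent with conditional probability at most
\[
 \frac{(1-\epsilon)n}{n-\epsilon n/2}\le1-\frac\epsilon2.
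\]
These revelations include either all $|J|$ children, or at least
$(\lfloor\epsilon n/2\rfloor-1)/2\ge\epsilon n/5$ of them. In both cases
they include at least $\epsilon|J|/5$ children. The letters therefore
agree along all edges with probability at most $e^{-\epsilon^2|J|/10}$.
The $r$ cuts give independent letters, and a union bound over the forests
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:upper}]
Write $V=V(\omega)$ and $M=\lceil L^4V\rceil$. Let $\mathcal A$ be the
event that every clump of $G$ has size at most $M$. In the Poisson model,
some string occurs more than $M$ times with probability at most
\[
 \sum_w\frac{N(w)^M}{M!}\le n\Big(\frac{eV}M\Big)^M\le ne^{-L^4}.
\]
By Lemma \ref{L:poisson}, $P(\mathcal A)=1-o(1)$. It thus suffices to
treat the law $Q^*$ obtained by conditioning the construction of
$Q_{\omega\omega'}$ on $\mathcal A$.

Given a tie set $G_1$, the density of $\varpi$ with respect to $U_n$ is
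$G_1!$ times the indicator that $\varpi$ increases on the clumps. The
inner product in $\ell^2(U_n)$ of two such densities is
\begin{equation}\label{eq-young}
 \frac{G_1!\,G_2!}{(G_1\cup G_2)!}\le(G_1\cap G_2)!.
\end{equation}
To see the inequality, let $S(G_i)$ be the group of permutations that
preserve each clump of $G_i$. It has order $G_i!$. The product set
$S(G_1)S(G_2)$ has $G_1!\,G_2!/(G_1\cap G_2)!$ elements and is contained
in $S(G_1\cup G_2)$.

Let $E^*$ denote expectation over two independent copies $(G,G^+)$ and
$(G',G'^+)$, each conditioned on $\mathcal A$. We have $m!\le M^{m-1}$
for $m\le M$. So (\ref{eq-young}) gives
\[
 1+4\|Q^*-U_n\|_{\TV}^2\le\Big\|\frac{dQ^*}{dU_n}\Big\|_2^2
 \le E^*M^{|G^+\cap G'^+|}
 =E^*\sum_{J\subset G^+\cap G'^+}(M-1)^{|J|}.
\]
Apply Lemma \ref{L:thin} to each copy. The right side is then at most
$E^*(1+\delta)^{|G\cap G'|}$, where
\[
 \delta=M^5e^{-\epsilon^2r/5}\le32L^{20}V^5(LV)^{-30}.
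\]
Let $\zeta$ be as in Lemma \ref{L:exp} and put $\rho=2\delta/\zeta$. Then
$\rho\le128L^{-4}<1$ and $1+\delta\le(1+\zeta)^\rho$. Jensen's inequality
and Lemma \ref{L:exp} yield
\[
 E^*(1+\delta)^{|G\cap G'|}
 \le\Big(\frac{2e^{2L^3}}{P(\mathcal A)^2}\Big)^\rho\le e^{384/L}.
\]
This tends to $1$.
\end{proof}

\section{Proof of Theorem \ref{th-tau}}\label{sec-tau}

In this section all constants are those of $\mu_n$, and we omit the
subscript $n$. By (\ref{hyp}), the quantities $\alpha$, $\lambda$,
$\kappa$, $C-\kappa$ and $4-\theta$ have finite positive limits. Implied
constants may depend on $k$ and $\mu$. We write $\alpha_t$ and $\psi_t$
for $\alpha_{p_t}$ and $\psi_{p_t}$, and $V_K$ for $V(p_1,\dots,p_K)$.
Note that $0\le\alpha_p\le\log k$, and that $\psi_p(z)$ and its first two
derivatives in $z$ are bounded on $\Delta\times[2,4]$.

Let $F_3(u)=\sum_{1\le t\le u}(\psi_t'(\theta)-1/(2\kappa))$. We say that
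the sequence of cuts is \emph{regular} if
\[
 |F_i(u)-F_i(u')|\le(1+|u-u'|)^{1/2}\log L
 \qquad(0\le i\le3,\quad 0\le u,u'\le L^{3/2}).
\]
By Hoeffding's inequality and a union bound, this holds with probability
$1-o(1)$. For a regular sequence and $u,u'=O(L)$, we have
\begin{equation}\label{eq-reg}
 F_i(u)=O(\sqrt L\log L),\qquad
 F_i(u)-F_i(u')=O(L^{0.46})\ \text{ if }\ u-u'=O(L^{0.9}).
\end{equation}
In particular,
\begin{equation}\label{eq-rough}
 \tau(s)=t_2(s)L+O(\sqrt L\log L),\qquad \tau=TL+O(\sqrt L\log L).
\end{equation}

For $s\in[0,1]$, write $\ell=(1-s)L$. Let $m_s$ be the least $m\ge0$ with
$\alpha_1+\dots+\alpha_m\ge sL$. For a regular sequence, $m_s=O(L)$ and
$\alpha m_s+F_0(m_s)=sL+O(1)$. Using both parts of (\ref{eq-reg}), we
find
\begin{equation}\label{eq-ms}
 m_s=t_0(s)L-\Ct F_0(t_0(s)L)+O(L^{0.46}).
\end{equation}
For $0\le m\le j\le K$, define
\[
 \Xi(z)=\Xi_{s,m,j,K}(z)=\frac{3+z}2\,\ell-\sum_{m<t\le j}\psi_t(z)
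 -2\sum_{j<t\le K}\psi_t(2).
\]

\begin{lemma}\label{L:xi}
Assume that the cuts are regular and that $K\le2TL$.
\begin{itemize}
\item[(1)] Let $(x,j,D)$ be a triple in the definition of $V_K$, and
choose $s$ so that $D=e^\ell$. There is $m\le\min\{m_s,j\}$ such that
$\log v(x,j,D)\le\Xi(z)$ for all $z\in[2,4]$.
\item[(2)] Suppose that $\ell\ge L^{0.9}$ and
$K\ge m_s+\kappa\ell+2L^{0.6}$. For $m=m_s$ and some
$j=m+\kappa\ell+O(L^{0.6})$, we have
$\log V_K\ge\Xi(\theta)-O(\log L)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N(y)\le\sqrt D$, then $N(y)^4\le D^{(4-z)/2}N(y)^z$. Summing over $y$
gives
\[
 v(x,j,D)\le D^{(3-z)/2}N(x)^z\prod_{|x|<t\le j}e^{-\psi_t(z)}
 \prod_{j<t\le K}e^{-2\psi_t(2)}.
\]
If $|x|\le m_s$, take $m=|x|$ and use $N(x)\le D$. If $|x|>m_s$, take
$m=m_s$ and use
\[
 N(x)^z\le D^z\prod_{m_s<t\le|x|}e^{-z\alpha_t}
 \le D^z\prod_{m_s<t\le|x|}e^{-\psi_t(z)}.
\]
This proves (1).

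For (2), let $D=e^\ell$ and let $x$ maximize $N$ among the words of
length $m=m_s$. Then $D/k\le N(x)\le D$. Extend $x$ at random, choosing
the letter in place $t$ independently with law
$p_t(a)^\theta e^{\psi_t(\theta)}$. Let $y(j)$ be the resulting word of
length $j$. The variable $\log N(y(j))$ has variance $O(L)$ and mean
\[
 \log N(x)-\sum_{m<t\le j}\psi_t'(\theta)
 =\ell-\frac{j-m}{2\kappa}+O(\sqrt L\log L).
\]
By Chebyshev's inequality, with probability $1-o(1)$ the first $j$ with
$N(y(j))\le\sqrt D$ lies within $L^{0.6}+1$ of $m+\kappa\ell$. At a given
place $t$, the chosen letter $a$ has $p_t(a)<1/L$ with probability
$O(L^{-\theta})$. As $\theta\ge3$, with probability $1-o(1)$ this happens
at no place. It follows that, for some fixed $j$ in the range above, the
set
\[
 \mathcal W=\{y\succeq x:\ |y|=j,\ \sqrt D/L\le N(y)\le\sqrt D\}
\]
contains $y(j)$ with probability at least $1/L$. This says that
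\[
 \sum_{y\in\mathcal W}N(y)^\theta
 \ge L^{-1}N(x)^\theta\prod_{m<t\le j}e^{-\psi_t(\theta)}.
\]
On $\mathcal W$ we have $N(y)^4\ge(\sqrt D/L)^{4-\theta}N(y)^\theta$.
Therefore $\log v(x,j,D)\ge\Xi(\theta)-O(\log L)$.
\end{proof}

\begin{lemma}\label{L:V}
Assume that the cuts are regular and that $n$ is large.
\begin{itemize}
\item[(1)] If $K=\lceil\tau\rceil$, then $\log V_K=O(L^{0.46})$.
\item[(2)] If $TL-\sqrt L\log^2L\le K<\tau-L^{0.47}$, then $V_K>L^{40}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first record two identities. The choice of $\theta$ gives
\begin{equation}\label{eq-xi0}
 \Xi(\theta)=\lambda(C\ell+m-K)-\{F_1(j)-F_1(m)+F_2(K)-F_2(j)\}.
\end{equation}
Comparing this with (\ref{eq-tau}) and (\ref{eq-ms}), we get
\begin{equation}\label{eq-xi}
 \Xi(\theta)=\lambda(\tau(s)-K)-\lambda(m_s-m)+\mathrm{Err}.
\end{equation}
By (\ref{eq-reg}), $\mathrm{Err}=O(\sqrt L\log L)$ in all cases. It is
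$O(L^{0.46})$ if $m$, $j$ and $K$ are within $O(L^{0.9})$ of $t_0(s)L$,
$t_1(s)L$ and $t_2(s)L$ respectively. Next, $\log N_*=L-\alpha K-F_0(K)$
and $\tau(1)=\Ct L-\Ct F_0(\Ct L)$. Hence
\begin{equation}\label{eq-Nstar}
 \log N_*=\alpha(\tau(1)-K)+O(L^{0.46})\qquad
 \text{if }K=\Ct L+O(L^{0.9}).
\end{equation}

Let $K=\lceil\tau\rceil$. Since $N_*$ is non-increasing in $K$, formula
(\ref{eq-Nstar}) at time $\lceil\tau(1)\rceil$ shows that
$\log N_*\le O(L^{0.46})$. Now take a triple $(x,j,D)$, with $s$ and $m$
as in Lemma \ref{L:xi}(1). Both $K-\tau(s)$ and $m_s-m$ are nonnegative.
If their sum exceeds $L^{0.6}$, then $\Xi(\theta)<0$ by (\ref{eq-xi}).
Otherwise,
\[
 m=t_0(s)L+O(L^{0.6}),\qquad K=t_2(s)L+O(L^{0.6}).
\]
If also $|j-t_1(s)L|\le L^{0.9}$, then (\ref{eq-xi}) gives
$\Xi(\theta)\le O(L^{0.46})$. In the remaining case, the derivative
\[
 \Xi'(\theta)=\frac\ell2-\sum_{m<t\le j}\psi_t'(\theta)
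 =\frac{t_1(s)L-j}{2\kappa}+O(L^{0.6})
\]
has absolute value at least $L^{0.9}/(4\kappa)$. Also $\Xi''=O(L)$ on
$[2,4]$. Taking $z=\theta\pm L^{-1/3}$ with the appropriate sign, we get
\[
 \Xi(z)\le O(\sqrt L\log L)-\frac{L^{0.9-1/3}}{4\kappa}+O(L^{1/3})<0.
\]
In every case $\log v(x,j,D)\le O(L^{0.46})$. This proves (1).

For (2), choose $s$ with $\tau(s)>K+L^{0.47}$. By (\ref{eq-rough}), both
$K$ and $t_2(s)L$ are equal to $TL+O(\sqrt L\log^2L)$. Suppose first that
$\ell\ge L^{0.9}$. Then
\[
 K-m_s-\kappa\ell=(C-\kappa)\ell+O(\sqrt L\log^2L)\ge2L^{0.6},
\]
so Lemma \ref{L:xi}(2) applies. Together with (\ref{eq-xi}), it gives
$\log V_K\ge\lambda L^{0.47}-O(L^{0.46})$.

Suppose next that $\ell<L^{0.9}$. By (\ref{eq-reg}),
\[
 \tau(s)-\tau(1)=(C-\Ct)\ell+O(L^{0.46}).
\]
If $C>\Ct$, then $s(C-\Ct)=T-t_2(s)=O(L^{-1/2}\log^2L)$. As $s\ge1/2$,
this implies $(C-\Ct)\ell=O(L^{0.46})$. Whatever the sign of $C-\Ct$, it
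follows that $\tau(1)-K\ge L^{0.47}-O(L^{0.46})$. Moreover,
$K=\Ct L+O(L^{0.9})$. By (\ref{eq-Nstar}),
$\log N_*\ge\alpha L^{0.47}-O(L^{0.46})$. This proves (2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-tau}.}
The measure $Q_n^K$ is the average of $Q_{(p_1,\dots,p_K)}$ over the
cuts. By convexity,
\[
 d_n(K)\le E\|Q_{(p_1,\dots,p_K)}-U_n\|_{\TV}.
\]
Fix a regular sequence with $\tau\le K-L^{0.47}$. Let $\omega$ consist of
its first $\lceil\tau\rceil$ cuts, and $\omega'$ of the remaining cuts up
to time $K$. By regularity, the average of $\alpha_t$ over the first
$\lfloor L^{0.47}\rfloor-1$ cuts of $\omega'$ is at least $\alpha/2$.
Since $\alpha_t\le\log k$, a proportion at least $\alpha/(4\log k)$ of
them have $\alpha_t\ge\alpha/4$. These cuts satisfy
$\max_ap_t(a)\le1-\epsilon$, for an $\epsilon>0$ depending only on $\mu$.
By Lemma \ref{L:V}(1), their number is much larger than
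$\log(LV(\omega))$. Proposition \ref{P:upper} shows that
$\|Q_{\omega\omega'}-U_n\|_{\TV}=o(1)$, uniformly over such sequences.
This proves the upper bound.

Let $K_0=\lceil TL-\sqrt L\log^2L\rceil$. Lemma \ref{L:V}(2) and
Proposition \ref{P:test} give
\begin{equation}\label{eq-lower}
 Q_n^K(B_n)\ge P(\tau>K+L^{0.47})-o(1),\qquad
 \text{uniformly in }K\ge K_0.
\end{equation}
Here it is essential that $B_n$ does not depend on the cuts. Since
$U_n(B_n)\to0$, the lower bound follows for $K\ge K_0$. For $K<K_0$, use
$d_n(K)\ge d_n(K_0)$ and the fact that $P(\tau>K_0+L^{0.47})\to1$, by
(\ref{eq-rough}). \hfill$\Box$

\section{Proofs of Theorems \ref{th-fixed}, \ref{th-normal} and
\ref{th-crit}}

\noindent{\bf Proof of Theorem \ref{th-fixed}.}
We keep the conventions of Section \ref{sec-tau}. All the $F_i$ now
vanish, so the cuts are regular. Moreover, $m_s\le s\Ct L+1$,
$\log N_*=L-\alpha K$, and (\ref{eq-xi0}) reads
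\[
 \Xi(\theta)=\lambda(C\ell+m-K).
\]

Take $K=\lceil TL\rceil$. Then $N_*\le1$, and $\Xi(\theta)\le\lambda$
whenever $m\le m_s$. By Lemma \ref{L:xi}(1), $V_K\le e^\lambda$. Every cut
has $\max_ap(a)=e^{-\alpha}$, which stays away from $1$. By Proposition
\ref{P:upper}, the distance tends to $0$ after $O(\log L)$ further
shuffles.

Take now $K=\lfloor TL-A\log L\rfloor$. If $T=\Ct$, then
$\log N_*\ge\alpha A\log L$. If $T=C$, then Lemma \ref{L:xi}(2) with
$s=0$ gives $\log V_K\ge\lambda A\log L-O(\log L)$, where the implied
constant does not depend on $A$. For $A$ large we thus have $V_K>L^{40}$
in both cases, and Proposition \ref{P:test} shows that $d_n(K)\to1$.
\hfill$\Box$\vskip2mm

\noindent{\bf Proof of Theorem \ref{th-crit}.}
For each $n$, the summands of $F$ are independent, identically
distributed and centered. They are uniformly bounded, and their
covariance matrices converge to that of $\mathbf B(1)$. By the invariance
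principle for triangular arrays, $F(L\,\cdot)/\sqrt L$ converges in law
to $\mathbf B$, uniformly on compact intervals. The constants of $\mu_n$
converge to those of $\mu$, and $\mathbf B$ is continuous. Hence
\[
 Y_s^{(n)}=\Theta_s\big(F(L\,\cdot)\big)/\sqrt L,\qquad 0\le s\le1,
\]
converges in law to $(Y_s)_{0\le s\le1}$ for the uniform norm. Put
$\gamma_n=(C_n-\Ct_n)\sqrt L$. By (\ref{eq-tau}),
\[
 \frac{\tau_n-T_nL}{\sqrt L}
 =\sup_{0\le s\le1}\big\{Y_s^{(n)}-s\gamma_n^+-(1-s)\gamma_n^-\big\}.
\]
Since $s\mapsto Y_s$ is continuous, it follows in each of the three cases
that
\begin{equation}\label{eq-conv}
 \frac{\tau_n-T_nL}{\sqrt L}\to Y\quad\text{in law}.
\end{equation}
As $L^{0.47}=o(\sqrt L)$, Theorem \ref{th-tau} finishes the proof.
\hfill$\Box$\vskip2mm

\noindent{\bf Proof of Theorem \ref{th-normal}.}
If $C>\Ct$, then $\gamma=+\infty$ and the profile is
\[
 Y_0=-\lambda^{-1}\{\mathbf B_1(\kappa)+\mathbf B_2(C)
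 -\mathbf B_2(\kappa)\}.
\]
The increments of $\mathbf B$ over $[0,\kappa]$ and $[\kappa,C]$ are
independent, which gives the stated variance. If $C<\Ct$, then
$\gamma=-\infty$ and the profile is $Y_1=-\Ct\,\mathbf B_0(\Ct)$. Its
variance is $\Ct^{\,3}\Var\alpha_p$. \hfill$\Box$

\section{Proof of Theorem \ref{th-cont}}

Let $\Pi$ be a Poisson variable of mean $t=T_nL+c\sqrt L$, independent of
the cuts, so that $H_{n,t}=E\,Q_n^\Pi$. By convexity and Theorem
\ref{th-tau},
\[
 \|H_{n,t}-U_n\|_{\TV}\le E\,d_n(\Pi)\le P(\tau_n>\Pi-L^{0.47})+o(1).
\]
For the other direction, note that the set $B_n$ in (\ref{eq-lower}) does
not depend on $K$, and that $P(\Pi\ge K_0)\to1$. Therefore
\[
 \|H_{n,t}-U_n\|_{\TV}\ge H_{n,t}(B_n)-U_n(B_n)
 \ge P(\tau_n>\Pi+L^{0.47})-o(1).
\]
By (\ref{eq-conv}) and the central limit theorem for $\Pi$, the variable
$(\tau_n-\Pi)/\sqrt L$ converges in law to $Y+\sqrt T\,Z-c$. This limit
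has no atoms, so both bounds tend to $P(Y+\sqrt T\,Z>c)$. \hfill$\Box$

\end{document}
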